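\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}^{\alpha,p,s,\ell}}
\newcommand{\BYM}{\mathcal{B}_{\mathsf{YM}}^{\alpha,p,s,\ell}}
\newcommand{\Afree}{A^{\mathsf{Free}}_{t}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcounter{para}
\newcommand{\numpar}[1]{\refstepcounter{para}\paragraph{$\mathcal{P}$\arabic{para}. #1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
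\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the semiclassical limit\\ of Yang--Mills random connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang and Nohra proved that the $\mathsf{SU}(N)$ Yang--Mills connection on a compact
surface, written in the Morse gauge, converges in anisotropic Banach spaces to the
Atiyah--Bott--Goldman measure when the area $t$ tends to zero. We give a short
self-contained proof. On any sector bounded by flow lines and covering at most half of
the area, the law of the conditioned white noise has density at most $2^{\dim G}$ with
respect to the free one, for every $t$. One Gaussian estimate then constructs the field
and shows that its noise component is $O(\sqrt t)$. We also give elementary proofs of
the convergence of the zero modes, in every genus and for every $N$.
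\end{abstract}

\tableofcontents

\section{Introduction}

The moduli space of flat connections on a closed oriented surface carries a symplectic
form, introduced by Atiyah and Bott~\cite{AB} and described in terms of the fundamental
group by Goldman~\cite{Go84}. Its normalized volume is the Atiyah--Bott--Goldman (ABG)
measure. Witten~\cite{Wi} computed the total volume from the small-area limit of quantum
Yang--Mills theory. For the holonomy process, whose construction is due to
Driver~\cite{Dr}, Sengupta~\cite{Se97} and L\'evy~\cite{Le}, convergence to the ABG
measure was established by Forman~\cite{Fo}, King--Sengupta~\cite{KS}, Liu~\cite{Li} and
Sengupta~\cite{Se03} in genus at least two, and by Sengupta~\cite{Se95} on the torus for
$\mathsf{SU}(2)$ and $\mathsf{SO}(3)$.

Realizing the measure on distributional $1$-forms is more recent. It was done by
Chevyrev~\cite{Ch} on the flat torus, and in~\cite{CDGRT,DNa} on all surfaces by means of
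the Morse gauge. Dang and Nohra~\cite{DN} then answered a question of L\'evy by proving
that the small-area limit holds for the random connection itself.

The difficulty is that the field on a closed surface is not Gaussian. It is obtained by
conditioning the holonomy around one point to be trivial, and this conditioning becomes
singular both near that point and as the area shrinks. In~\cite{DN} the neighbourhood of
the point is cut into dyadic annuli. On each annulus a Gaussian moment is balanced
against an $L^q$ norm of the heat kernel, and compact embeddings turn the resulting
bounds into tightness. The limit is identified through the works quoted above, with
Reidemeister torsion and Witten's volume formula.

Our proof differs from this one in three ways.
\begin{enumerate}
\item \textbf{Sectors instead of annuli.} We cut the surface into finitely many sectors
along flow lines. On each of them the conditioning has a bounded density, all the way to
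the singular point and uniformly in the area. No compact embedding, tightness argument
in infinite dimension or dyadic heat kernel estimate is needed.
\item \textbf{A direct treatment of reducible connections.} In genus at least two, the
Cauchy--Schwarz inequality shows that no mass escapes to the singular locus. We use
neither the stratification of the moduli space nor Witten's volume formula.
\item \textbf{The torus for every $N$.} Invariance under one Dehn twist identifies the
limit. In~\cite[Section~3.4.3]{DN} the case $N=2$ is quoted from Sengupta, and the
extension to larger $N$ is stated without details.
\end{enumerate}

Several ingredients are borrowed. The gauge, the field and the spaces come
from~\cite{CDGRT,DNa,DN}, and Lemma~\ref{lem:gauss} is a version of the Gaussian estimate
in~\cite[Appendix~A]{DN}. Splitting a pinned process into pieces with controlled
densities is the standard way to study Brownian bridges; see~\cite{Hs}, and~\cite{Ch} for
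the use of pinned walks in lattice Yang--Mills theory. The rotation of the noise in
Lemma~\ref{lem:mart} is classical in the subject and is close to the ``abelianization in
law'' of~\cite{CDGRT}. Equation~\eqref{eq:pf} is Witten's identity between torsion and
symplectic volume~\cite{Wi}, see also~\cite{Fo,Se03}; we derive it from Goldman's formula
and the classical dual generators, for which see~\cite{Ta}. That Dehn twists act by
translations on tori is an idea of Goldman~\cite{Go97}.

\section{Main results}

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\geq0$ and $\sigma$
is a smooth area form. After rescaling $t$, we may assume that $\sigma(\Sigma)=1$. The
group is $G=\mathsf{SU}(N)$, its Lie algebra $\g$ has an invariant inner product, and Haar
measures have mass one.

\subsection{The semiclassical limit}

An element of the space $\BYM$ has a noise component $\pi_{\mathsf{noise}}A\in\W$ and a
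flat component $\sum_{i=1}^{2g}x_iU_i$. Here $x_i\in\g$, and the $U_i$ are the currents of
integration on the unstable curves of a Morse flow. We write $A_{\Sigma,t\sigma}$ for the
Yang--Mills field with area form $t\sigma$, and $\nu$ for the conjugation invariant lift
of the ABG measure to $G^{2g}$. These objects are defined in
Sections~\ref{s:moduli}--\ref{s:field}. We fix a bounded measurable right inverse
$\log:G\to\g$ of $\exp$ which is continuous Haar-almost everywhere, for instance a
logarithm of minimal norm.

\begin{thm}\label{thm:main}
Let $\alpha<\frac12$, $1\leq p\leq\infty$ and $s,\ell<\frac2p$.
\begin{enumerate}
\item For every $t>0$, the field $A_{\Sigma,t\sigma}$ exists as a $\BYM$-valued random
variable, and
\[\E\,\|\pi_{\mathsf{noise}}A_{\Sigma,t\sigma}\|_{\W}\leq C\sqrt t,\]
with $C$ independent of $t$.
\item As $t\to0$, it converges in law in $\BYM$ to $\sum_{i=1}^{2g}\log(h_i)U_i$, where
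$(h_1,\dots,h_{2g})$ has law $\nu$.
\end{enumerate}
\end{thm}

All negative weights $s,\ell$ are allowed, so this contains the main theorem
of~\cite{DN} in both of its formulations (Theorems~2.4 and~6.3 there). We take only
definitions from~\cite{CDGRT,DNa,DN}. The ABG form has its usual meaning, the cup
product; the expression in logarithmic coordinates proposed in
\cite[Proposition~2.3]{DN} is neither used nor checked here.

\subsection{Organization of the paper}

Section~\ref{s:moduli} treats the finite-dimensional limit. Section~\ref{s:spaces} recalls
the spaces and proves the Gaussian estimate. Section~\ref{s:field} contains the key step,
the comparison of the conditioned noise with the free one. Theorem~\ref{thm:main} is
deduced in Section~\ref{s:limit}.

\section{The moduli space of flat connections}\label{s:moduli}

\subsection{General definitions}

\numpar{The Morse flow and its sectors.}
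As in~\cite{DN}, we fix a Morse function $f$ with one minimum, one maximum and $2g$
saddles, and a Morse--Smale gradient field $V=\nabla f$ which is linear in Morse charts.
Its flow is $\varphi^u$. We write $\min f$ and $\max f$ also for the points where these
values are attained, and we set $\Sigma_{\leq r}=\{f\leq r\}$.

The critical points and the stable curves of the saddles form a closed null set. Every
other point flows into $\max f$ along a ray of the Morse chart. The angle
$\vartheta\in\R/\mathbb Z$ of this ray is a smooth function whose level sets are the flow
lines. Choose its origin and angles $0=\theta_0<\dots<\theta_J=1$ which include those of
the $4g$ unstable branches, in such a way that the \emph{sectors}
\[
S_j=\{\theta_{j-1}<\vartheta<\theta_j\}\quad\text{satisfy}\quad\sigma(S_j)\leq\tfrac12 .
\]

\numpar{The boundary word.}
The stable curves close up at $\min f$ into simple loops $\gamma_1,\dots,\gamma_{2g}$,
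which form a basis of the free group $\Gamma=\pi_1(\Sigma\setminus\max f)$. We identify
$h\in G^{2g}$ with the homomorphism $\Gamma\to G$ that sends $\gamma_i$ to $h_i$, and we
write $\gamma(h)$, or just $\gamma$, for the image of $\gamma\in\Gamma$.

Put $z_j=\gamma_i^{\pm1}$ if the flow line $\vartheta=\theta_j$ is a branch of the $i$-th
unstable curve, the sign being that of the crossing by a circle around $\max f$. Put
$z_j=1$ otherwise. The loop $\gamma_i$ crosses the $i$-th unstable curve once and misses
the others, so
\[w=z_1\cdots z_J\]
represents a small loop around $\max f$. The map $h\mapsto w(h)$ is the combinatorial
holonomy of~\cite[Definition~3.1]{DN}. We need two textbook facts.
\begin{itemize}
\item Any $2g$ generators of $\Gamma$ form a basis, and any two bases are related by
Nielsen transformations~\cite[Chapter~I]{LS}. These transformations preserve Haar
measure, which is therefore the same in the coordinates given by any basis.
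\item Every conjugate of $w$ equals $[a_1,b_1]\cdots[a_g,b_g]$ in some basis, which we
call \emph{standard}; here $[a,b]=aba^{-1}b^{-1}$. Since $\gamma_i$ is simple and
non-separating, one can take $a_1$ conjugate to $\gamma_i^{\pm1}$ for any given $i$.
This is the classification of surfaces and the change of coordinates
principle~\cite[Section~1.3]{FM}.
\end{itemize}

\numpar{The ABG measure.}
Let $\mathcal R=\{h:w(h)=1\}$, so that the moduli space is $\mathcal R/G$. Fix
$h\in\mathcal R$ and a standard basis for $w$, and write
$\gamma\cdot\eta=\mathrm{Ad}_{\gamma(h)}\eta$. After right translation, the tangent
vectors to $G^{2g}$ at $h$ are the cocycles $u:\Gamma\to\g$, that is, the maps with
$u(\gamma\gamma')=u(\gamma)+\gamma\cdot u(\gamma')$. Their values on the basis identify
them with the Euclidean space $\g^{2g}$.

For $x$ in the basis, let $P_x$ be the prefix of $w$ ending just before the letter $x$,
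and $Q_x$ the prefix ending with the letter $x^{-1}$. The differentials of the
conjugation action and of $w$ are
\[
(D\eta)(\gamma)=\eta-\gamma\cdot\eta,\qquad
Lu=u(w)=\sum_x\big(P_x\cdot u(x)-Q_x\cdot u(x)\big).
\]
The ABG form $\omega$ is the cup product on $H^1(\pi_1\Sigma,\g)=\ker L/\im D$. By
\cite[Section~3]{Go84}, the fundamental class is represented by the chain
$\sum_x([P_x|x]-[Q_x|x])$. Thus, up to a constant factor, $\omega$ is induced by the
bilinear form
\begin{equation}\label{eq:B}
B(u,v)=\sum_x\Big(\la u(P_x),P_x\cdot v(x)\ra-\la u(Q_x),Q_x\cdot v(x)\ra\Big).
\end{equation}

The ABG measure is the normalized symplectic volume of the top stratum of
$\mathcal R/G$, and $\nu$ is the conjugation invariant probability on $\mathcal R$ which
projects to it. For $g\geq2$ this stratum is $\mathcal R^*/G$, where $\mathcal R^*$ is
the set of irreducible points. For $g=0$ it is a point. For $g=1$, the space
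$\mathcal R/G$ is the quotient of $\T^2$ by the Weyl group, $\T$ being the diagonal torus
of $G$. There \eqref{eq:B} is the translation invariant form
$\la u(a),v(b)\ra-\la u(b),v(a)\ra$. So in genus one $\nu$ is the law of
$(k\tau k^{-1},k\tau'k^{-1})$, with $k\in G$ and $\tau,\tau'\in\T$ independent and Haar
distributed.

\subsection{The partition function}

The irreducible characters $\chi_\lambda$ of $G$ are indexed by the coordinates
$\lambda\in\N^{N-1}$ of the highest weight in the basis of fundamental weights. With
$\rho=(1,\dots,1)$, the dimension and the Casimir eigenvalue are
\begin{equation}\label{eq:dim}
d_\lambda=\prod_{1\leq i\leq j<N}\frac{(\lambda_i+1)+\dots+(\lambda_j+1)}{j-i+1},
\qquad c_\lambda=\la\lambda,\lambda+2\rho\ra .
\end{equation}
The polynomial $c_\lambda$ has positive coefficients and no constant term. The heat
kernel is $p_u=\sum_\lambda d_\lambda e^{-uc_\lambda/2}\chi_\lambda$. Schur orthogonality
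gives
\[
\int_G\chi_\lambda(aka^{-1}k')\,\dd a=\frac{\chi_\lambda(k)\chi_\lambda(k')}{d_\lambda},
\qquad
\int_{G^2}\chi_\lambda([a,b]k)\,\dd a\,\dd b=\frac{\chi_\lambda(k)}{d_\lambda^2}.
\]
Hence, for any conjugate $w'$ of $w$ in $\Gamma$ and any $k\in G$,
\begin{equation}\label{eq:Z}
Z_g(u,k):=\int_{G^{2g}}p_u\big(w'(h)k\big)\,\dd h
=\sum_\lambda d_\lambda^{1-2g}e^{-uc_\lambda/2}\chi_\lambda(k).
\end{equation}
The partition function is $Z(u)=Z_g(u,1)\geq1$.

\begin{lemma}\label{lem:Z}
We have $\sum_\lambda d_\lambda^{-2}<\infty$. Moreover, for $t>0$, $u\geq t/2$ and
$k\in G$,
\[Z_g(u,k)\leq2^{\dim G}Z(t).\]
\end{lemma}

\begin{proof}
Every factor in \eqref{eq:dim} is at least $1$, so
$d_\lambda\geq\prod_i(\lambda_i+1)$. This gives the first claim.

Since $|\chi_\lambda|\leq d_\lambda$, we have $Z_g(u,k)\leq Z(t/2)$. Let
$\lambda'_i=\lfloor\lambda_i/2\rfloor$. Then $c_{\lambda'}\leq c_\lambda/2$ and
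$d_{\lambda'}\leq d_\lambda\leq2^{N(N-1)/2}d_{\lambda'}$, so in every genus
\[
d_\lambda^{2-2g}e^{-tc_\lambda/4}\leq2^{N(N-1)}d_{\lambda'}^{2-2g}e^{-tc_{\lambda'}/2}.
\]
Sum over $\lambda$, and note that $\lambda\mapsto\lambda'$ is $2^{N-1}$-to-one.
\end{proof}

\subsection{The symplectic volume as a limit}

\begin{thm}\label{thm:flat}
The probability measures $\nu_t=Z(t)^{-1}p_t(w(h))\,\dd h$ converge weakly to $\nu$ as
$t\to0$. Under $\nu$, the law of each $h_i$ is absolutely continuous with respect to Haar
measure.
\end{thm}

There is nothing to prove for $g=0$. Let $g\geq1$. Since $G^{2g}$ is compact, it suffices
to consider a limit point $\nu_0$ of $(\nu_t)$. It is conjugation invariant. It is
carried by $\mathcal R$, because $Z(t)\geq1$ and $p_t\to0$ uniformly away from $1$. We
work in an arbitrary standard basis, and we show that $\nu_0=\nu$ and that the law of
$a_1$ is absolutely continuous. The statement on $h_i$ follows by choosing $a_1$
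conjugate to $\gamma_i^{\pm1}$ and using conjugation invariance.

\subsubsection{The case of genus at least two}

\numpar{No mass on reducible points.}
By \eqref{eq:Z}, the pair $(a_1,b_1)$ has density $Z_{g-1}(t,[a_1,b_1])/Z(t)$ under
$\nu_t$. Since $\sum d_\lambda^{-2}<\infty$, as $t\to0$ the number $Z(t)$ has a finite
positive limit and the function $Z_{g-1}(t,\cdot)$ converges in $L^2(G)$. For the same
reason, the commutator of two independent Haar elements has the square integrable density
$\phi=\sum_\lambda\chi_\lambda/d_\lambda$. By Cauchy--Schwarz,
\[
\int_{G^2}|\psi([a,b])|\,\dd a\,\dd b\leq\|\phi\|_{L^2(G)}\|\psi\|_{L^2(G)}
\qquad\text{for all }\psi\in L^2(G).
\]
The density of $(a_1,b_1)$ therefore converges in $L^1(G^2)$, and the law of this pair
under $\nu_0$ is absolutely continuous.

For Haar-almost every pair, $a_1$ has simple spectrum and $b_1$ has no zero entry in an
eigenbasis of $a_1$. Only scalars commute with such a pair. Hence
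$\nu_0(\mathcal R^*)=1$.

\numpar{The density at irreducible points.}
We denote by $\Jac$ the product of the nonzero singular values of a linear map.

\begin{lemma}\label{lem:det}
At every $h\in\mathcal R$, the form \eqref{eq:B} on $\g^{2g}$ satisfies
\[
|\det B|=1,\qquad B(D\eta,v)=\la\eta,Lv\ra,\qquad B(u,D\eta)=-\la Lu,\eta\ra .
\]
\end{lemma}

\begin{proof}
Let $x^*=P_xQ_x^{-1}$. From $u(P_x)=u(x^*)+x^*\cdot u(Q_x)$ we get
\begin{equation}\label{eq:Bdual}
B(u,v)=\sum_x\la u(x^*),P_x\cdot v(x)\ra .
\end{equation}
With $k_j=[a_1,b_1]\cdots[a_{j-1},b_{j-1}]a_jb_j$, one has $a_j^*=k_jb_j^{-1}k_j^{-1}$ and
$b_j^*=k_ja_jk_j^{-1}$. By induction on $j$, the elements $a_1^*,b_1^*,\dots,a_j^*,b_j^*$
generate the same subgroup as $a_1,b_1,\dots,a_j,b_j$. So the $x^*$ form a basis. The
change of basis is a diffeomorphism of $G^{2g}$ preserving Haar measure, so its
differential $u\mapsto(u(x^*))_x$ has determinant $\pm1$. The map
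$v\mapsto(P_x\cdot v(x))_x$ is orthogonal. Thus $|\det B|=1$.

Taking $u=D\eta$ in \eqref{eq:Bdual} gives the second identity. For the third, put
$\beta(\gamma)=\la u(\gamma),\gamma\cdot\eta\ra$. The cocycle relation gives
$\la u(\gamma),\gamma\cdot(D\eta)(x)\ra=\beta(\gamma)-\beta(\gamma x)+\beta(x)$, whence
\[
B(u,D\eta)=\sum_x\Big(\beta(P_x)-\beta(P_xx)+\beta(Q_xx)-\beta(Q_x)\Big).
\]
This sum telescopes along the letters of $w$, and it equals
$\beta(1)-\beta(w)=-\la Lu,\eta\ra$.
\end{proof}

Let $h\in\mathcal R^*$. Then $D$ is injective, so $L$ is surjective by
Lemma~\ref{lem:det}. Write $\g^{2g}=\im D\oplus H\oplus(\ker L)^\perp$, where $H$ is the
orthogonal complement of $\im D$ in $\ker L$. In orthonormal bases, the matrix of $B$ is
\[
\begin{pmatrix}0&0&X\\0&B|_H&*\\-X^{\mathsf T}&*&*\end{pmatrix},
\qquad\text{with}\quad|\det X|=\frac{\Jac L}{\Jac D}.
\]
Since $|\det B|=1$, we obtain
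\begin{equation}\label{eq:pf}
\big|\det B|_H\big|^{1/2}=\frac{\Jac D}{\Jac L}.
\end{equation}

The irreducible tuples form an open subset of $G^{2g}$, and $w$ is a submersion near
$\mathcal R^*$. Apply the coarea formula to continuous functions with compact support in
this open set. As $p_t\to\delta_1$ and $Z(t)$ converges, it shows that the restriction of
$\nu_0$ to $\mathcal R^*$ is proportional to $\dd\mathrm{vol}_{\mathcal R^*}/\Jac L$.

The quotient of $G$ by its centre acts freely and isometrically on $\mathcal R^*$, with
orbits of volume proportional to $\Jac D$. The image of $\nu_0$ in $\mathcal R^*/G$
therefore has density proportional to $\Jac D/\Jac L$ with respect to the quotient
metric. By \eqref{eq:pf}, this is the density of the symplectic volume. Since
$\nu_0(\mathcal R^*)=1$, that volume is finite and $\nu_0=\nu$.

\subsubsection{The case of genus one}

Write $(a,b)=(a_1,b_1)$. Under $\nu_t$, the density of $a$ is
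$Z(t)^{-1}\sum_\lambda e^{-tc_\lambda/2}|\chi_\lambda(a)|^2$. Let $\psi$ be a class
function whose restriction to $\T$ is a trigonometric polynomial. Weyl's integration and
character formulas give
\[
\int_G\psi\,|\chi_\lambda|^2
=\frac1{N!}\int_\T\psi\,\Big|\sum_{\pi\in\mathfrak S_N}
\operatorname{sgn}(\pi)e^{\pi(\lambda+\rho)}\Big|^2 .
\]
The diagonal terms of the square contribute $\int_\T\psi$. The others are Fourier
coefficients of $\psi$ at the weights $\pi(\lambda+\rho)-\pi'(\lambda+\rho)$ with
$\pi\neq\pi'$. They vanish as soon as $\min_i\lambda_i\geq K$, for some $K=K(\psi)$.

Since $c_\lambda\asymp|\lambda|^2$, we have $Z(t)\asymp t^{-(N-1)/2}$ as $t\to0$, while
the weights with $\min_i\lambda_i<K$ contribute $O(t^{-(N-2)/2})$ to $Z(t)$. For those
weights we use the bound $|\int_G\psi|\chi_\lambda|^2|\leq\sup|\psi|$. It follows that
$\int\psi(a)\,\dd\nu_0=\int_\T\psi$. So under $\nu_0$ the element $a$ has the law of
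$k\tau k^{-1}$, which is absolutely continuous by Weyl's integration formula.

Almost surely, then, the centralizer of $a$ is a maximal torus $\T_a$ in which the powers
of $a$ are dense, and $b\in\T_a$. Since $[a,ba]=[a,b]$, every $\nu_t$ is invariant under
$(a,b)\mapsto(a,ba)$, and so is $\nu_0$. The conditional law of $b$ given $a$ is thus
invariant under translation by $a$, so it is the Haar measure of $\T_a$. This says that
$\nu_0=\nu$, and the proof of Theorem~\ref{thm:flat} is complete.\qed

\section{Banach spaces of distributional connections}\label{s:spaces}

\subsection{The spaces}

We recall \cite[Definitions~4.1--4.5]{DN}. A flow box $\square$ is an embedded square
$[0,1]_x\times[0,1]_y$ in which $V$ is a positive multiple of $\partial_x$. A smooth
$\g$-valued form with $\iota_VA=0$ can be written there as $A=\partial_yW_\square\,\dd y$
with $W_\square(\cdot,0)=0$. Let $\Delta W_\square$ be the double increment of this
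\emph{primitive} over the rectangle with corners $(x_1,y_1)$ and $(x_2,y_2)$, and set
\[
\|A\|_\square=\left(\int_{[0,1]^4}
\frac{|\Delta W_\square|^p\;\dd x_1\dd x_2\dd y_1\dd y_2}
{|x_1-x_2|^{1+\alpha p}|y_1-y_2|^{1+\alpha p}}\right)^{1/p}+\|W_\square\|_{L^p}.
\]

Cover the complement of small discs around the critical points by finitely many flow
boxes, and give them the weight $\kappa_\square=1$. Around each critical point, take
those boxes which meet a fixed corona; they lie in the Morse chart. Add all their dilates
by $2^{-n}$, $n\geq0$, which are flow boxes because $V$ is linear. The weight of such a
dilate is $2^{n(s-2/p)}$ at a saddle and $2^{n(\ell-2/p)}$ at an extremum. The resulting
countable family covers the complement of the critical points, and we put
\[
\|A\|_{\W}=\Big(\sum_\square\kappa_\square^p\|A\|_\square^p\Big)^{1/p}.
\]
When $p=\infty$, sums and integrals become suprema.

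The space $\W$ is the completion of the smooth forms on $\Sigma\setminus\max f$ with
$\iota_VA=0$ and finite norm. Its elements have primitives $W_\square\in L^p$, which
determine them. Finally, $\BYM$ is the direct sum $\W\oplus\g^{2g}$. The pair
$(A_{\mathcal N},x)$ is written $A_{\mathcal N}+\sum_ix_iU_i$ and has norm
$\|A_{\mathcal N}\|_{\W}+\max_i|x_i|$. Random variables are understood to be separably
valued, which is automatic for $p<\infty$.

\subsection{The Gaussian estimate}

Choose levels $\min f=r_0<r_1<r_2<\cdots$ tending to $\max f$, with $r_1$ above all the
saddles. Let $(e_n)$ be an orthonormal basis of $L^2(\Sigma,\sigma)$ made of smooth
functions, each with compact support in one of the open sets
$S_j\cap\{r_{k-1}<f<r_k\}$. For a finite combination $\psi$ of the $e_n$, let
\[
A[\psi]=\iota_V\mathcal L_V^{-1}(\psi\sigma)
=\int_0^\infty(\varphi^{-u})^*\big(\iota_V(\psi\sigma)\big)\,\dd u .
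\]
The support of $\psi$ flows uniformly into $\max f$. Locally on $\Sigma\setminus\max f$,
the integral is thus over a bounded interval, so $A[\psi]$ is smooth there. It satisfies
$\iota_VA[\psi]=0$.

\begin{lemma}\label{lem:gauss}
Let $\alpha,p,s,\ell$ be as in Theorem~\ref{thm:main}, and let $(\xi_n)$ be independent
standard Gaussian vectors in $\g$. Then the series $\sum_n\xi_nA[e_n]$ converges in mean
in $\W$.
\end{lemma}

\begin{proof}
In a box $\square$, let $m_{x,y}(z)$ be the number of times $u\geq0$ at which
$\varphi^u(z)\in\{x\}\times[0,y]$. The change of variables
$(u,y')\mapsto\varphi^{-u}(x,y')$ shows that the primitive of $A[\psi]$ satisfies
\begin{equation}\label{eq:prim}
W_\square(x,y)=\pm\int_\Sigma\psi\,m_{x,y}\,\sigma,\qquad
\Delta W_\square=\pm\int_{[x_1,x_2]\times[y_1,y_2]}\psi\,\sigma .
\end{equation}

We need two bounds which are uniform over all boxes. First, the rectangle in
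\eqref{eq:prim} has area at most $C|x_1-x_2||y_1-y_2|$, since dilations by $2^{-n}$
shrink Lebesgue measure in the Morse charts. Second, $m_{x,y}\leq C$. Indeed, $f$
increases along the flow, so the number of passages of a flow line through $\square$ is
at most the oscillation of $f$ on $\square$ divided by the least increase of $f$ during
one passage. This ratio is invariant under dilations, because $f$ is a constant plus a
quadratic form in each Morse chart.

We claim that there are a finite $q\geq1$, a measure space $(\mathcal Z,\dd\zeta)$ and
functions $k_\zeta\in L^2(\Sigma)$ such that, for all $\psi$,
\begin{equation}\label{eq:kernel}
\|A[\psi]\|_{\W}^q\leq\int_{\mathcal Z}|\la\psi,k_\zeta\ra|^q\,\dd\zeta
\qquad\text{and}\qquad\int_{\mathcal Z}\|k_\zeta\|_{L^2}^q\,\dd\zeta<\infty .
\end{equation}
For $p<\infty$, take $q=p$, and let the $k_\zeta$ be the indicators of the rectangles and
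the functions $m_{x,y}$, over all boxes. The first bound is then the definition of the
norm. The second holds because $\sum_\square\kappa_\square^p<\infty$ when $s,\ell<2/p$,
and $\iint|x_1-x_2|^{p/2-1-\alpha p}\,\dd x_1\dd x_2<\infty$ when $\alpha<\frac12$.

For $p=\infty$, choose $q$ and $\alpha'$ with
$\max(\alpha,0)+\frac1q<\alpha'<\frac12$. A continuous function $F$ on $[0,1]$ satisfies
the Garsia--Rodemich--Rumsey inequality~\cite{GRR}
\[
|F(u)-F(v)|^q\leq C|u-v|^{\alpha'q-1}
\iint\frac{|F(u')-F(v')|^q}{|u'-v'|^{1+\alpha'q}}\,\dd u'\dd v'.
\]
Applied in each variable, it bounds the H\"older part of $\|A\|_\square$, and with it
$\sup|W_\square(x,y)-W_\square(0,y)|$, by the seminorm with parameters $(\alpha',q)$. To
bound $\sup|W_\square(0,y)|$, apply it in the variable
$u=\int m_{0,y}\sigma/\int m_{0,1}\sigma$, for which
$\|m_{0,y}-m_{0,y'}\|_{L^2}^2\leq C|u-u'|$. As $\sum_\square\kappa_\square^q<\infty$, we
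get \eqref{eq:kernel} as before.

For every finite set $I$ of indices, \eqref{eq:kernel} gives
\[
\E\Big\|\sum_{n\in I}\xi_nA[e_n]\Big\|_{\W}^q
\leq C\int_{\mathcal Z}\Big(\sum_{n\in I}\la e_n,k_\zeta\ra^2\Big)^{q/2}\dd\zeta .
\]
By dominated convergence, the right-hand side tends to $0$ as $\min I\to\infty$.
\end{proof}

\section{The Yang--Mills random field}\label{s:field}

\subsection{The free field and its holonomy}

Let $\Omega=G^{2g}\times\g^\N$, with coordinates $h$ and $(\xi_n)$. Let $\Pp$ be the
product of Haar measure and of standard Gaussian measures, and let $\E$ denote its
expectation. Then $\xi(k)=\sum_n\la k,e_n\ra\xi_n$ is a $\g$-valued white noise. The free
field with area form $t\sigma$ \cite[Definition~5.1]{DN} is
\begin{equation}\label{eq:field}
\Afree=\sqrt t\,\sum_n\xi_nA[e_n]+\sum_{i=1}^{2g}\log(h_i)\,U_i .
\end{equation}
By \eqref{eq:prim}, the primitives of its noise are $\pm\sqrt t\,\xi(m_{x,y})$, so its
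law does not depend on the choice of $(e_n)$.

For a Borel set $E\subset\Sigma$, let $\mathcal F_E$ be the $\sigma$-algebra generated by
$h$ and by the $\xi(k)$, $k\in L^2(E)$. The process
\[
X_j^E(\theta)=\sqrt t\;\xi\big(\mathbf 1_{E\cap\{\theta_{j-1}<\vartheta\leq\theta\}}\big),
\qquad\theta_{j-1}\leq\theta\leq\theta_j,
\]
is a Brownian motion in $\g$ run with a continuous deterministic clock. Let $Y_j^E$ be
the final value of the solution of the Stratonovich equation $\dd Y=Y\circ\dd X_j^E$
started at $1$. For $\sigma(E)<1$, set
\[
H_E=Y_1^Ez_1\cdots Y_J^Ez_J,\qquad
M_E=\frac{p_{t(1-\sigma(E))}(H_E)}{Z(t)} .
\]

When $E=\Sigma_{\leq r}$ with $r_1\leq r<\max f$, the change of variables behind
\eqref{eq:prim} shows that $X_j^E$ is the line integral of the noise along the level
circle $\{f=r\}$. So $H_E$ is the holonomy of $\Afree$ along this circle: stochastic
parallel transport in each sector, and a factor $h_i^{\pm1}$ at each unstable curve. The
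mollified transport of~\cite{DN} converges to the Stratonovich solution by the
Wong--Zakai theorem. The conventions for signs and for the order of products play no role
below.

\begin{lemma}[Integrating out part of the noise]\label{lem:mart}
If $E\subset E'$ and $\sigma(E')<1$, then $\E[M_{E'}\mid\mathcal F_E]=M_E$. In particular
$\E M_{E'}=\E M_\emptyset=1$.
\end{lemma}

\begin{proof}
Fix $j$, and write $X=X_j^E$ and $X'=X_j^{E'\setminus E}$. Let $Y$ and $Y'$ be the
solutions driven by $X$ and by $X+X'$. The product rule shows that $K=Y'Y^{-1}$ solves
\[
\dd K=K\circ\dd\widetilde X,\qquad\text{where}\quad
\widetilde X=\int\mathrm{Ad}_Y\,\dd X'.
\]
The last integral has no Stratonovich correction, since $X'$ is independent of $Y$. Given
$\mathcal F_E$, it is a Wiener integral of orthogonal maps against $X'$, so it has the
law of $X'$.

Therefore $Y_j^{E'}=K_jY_j^E$, where, given $\mathcal F_E$, the $K_j$ are independent
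with laws $p_{v_j}$, and $v_j=t\sigma((E'\setminus E)\cap S_j)$. Here $p_0=\delta_1$. The
heat kernel is a central convolution semigroup, so
$\E\,p_u(kK_jk')=p_{u+v_j}(kk')$ for all $k,k'\in G$. Integrating out $K_1,\dots,K_J$ in
turn gives the claim.
\end{proof}

\subsection{The measure on the closed surface}

We say that a function on $\BYM$ is \emph{determined below $r$} if it is a measurable
function of the coefficients $x_i$ and of the primitives $W_\square$ with
$\square\subset\{f<r\}$.

\begin{definition}[Yang--Mills field]\label{def:YM}
The field $A_{\Sigma,t\sigma}$ is a $\BYM$-valued random variable such that, for every
$r\in[r_1,\max f)$ and every bounded $F$ determined below $r$, the mean of
$F(A_{\Sigma,t\sigma})$ equals
\begin{equation}\label{eq:YM}
\E\big[F(\Afree)\,M_{\Sigma_{\leq r}}\big].
\end{equation}
\end{definition}

Every box lies below some level, and the norm is computed from countably many primitives.
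Hence \eqref{eq:YM} characterizes the law.

This is the field of~\cite{DN}. There it is introduced as the limit in law of fields
which are cut off near $\max f$ and weighted by $M_{\Sigma_{\leq\max f-\epsilon}}$
(Definition~5.3 and Theorem~5.4). If $F$ is determined below $r$ and $\epsilon$ is small,
the cut-off does not affect $F$, and its mean equals \eqref{eq:YM} by
Lemma~\ref{lem:mart}. The limit therefore satisfies Definition~\ref{def:YM}. We shall not
rely on that construction, since existence follows from our estimate.

Let $\mathcal G_k$ be generated by $h$ and by the $\xi_n$ for which $e_n$ is supported in
$\{f<r_k\}$. It agrees with $\mathcal F_{\Sigma_{\leq r_k}}$ up to $\Pp$-null sets. By
Lemma~\ref{lem:mart} and Kolmogorov's extension theorem, there is a probability $\Q_t$ on
$\Omega$ such that
\[
\Q_t=M_{\Sigma_{\leq r_k}}\Pp\quad\text{on }\mathcal G_k,\qquad\text{for all }k\geq1 .
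\]
Taking $E=\emptyset$ in the lemma shows that $h$ has law $\nu_t$ under $\Q_t$.

\subsection{Comparison with the free noise}

\begin{proposition}[Sector bound]\label{prop:key}
For every $t>0$ and every finite family $(v_n)_{n\in I}$ of linear maps from $\g$ to a
normed space,
\[
\E_{\Q_t}\Big\|\sum_{n\in I}v_n(\xi_n)\Big\|
\leq2^{\dim G}J\;\E\Big\|\sum_{n\in I}v_n(\xi_n)\Big\| .
\]
\end{proposition}

\begin{proof}
Choose $k$ such that all the $e_n$, $n\in I$, are supported in $\{f<r_k\}$. Fix $j$ and
let $E=S_j\cap\Sigma_{\leq r_k}$. Only the $j$-th transport in $H_E$ is nontrivial, so
$H_E$ is conjugate to $w'(h)Y_j^E$, where $w'=z_j\cdots z_Jz_1\cdots z_{j-1}$ is
conjugate to $w$ in $\Gamma$. We integrate over $h$ by \eqref{eq:Z}. Since
$\sigma(E)\leq\frac12$, Lemma~\ref{lem:Z} gives
\begin{equation}\label{eq:key}
\E[M_E\mid\xi]=\frac{Z_g\big(t(1-\sigma(E)),Y_j^E\big)}{Z(t)}\leq2^{\dim G}.
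\end{equation}

Let $\Xi=\sum_{n\in I}v_n(\xi_n)$, and let $\Xi_j$ be the part of this sum for which
$e_n$ is supported in $S_j$. It is a function of the noise in $E$. By
Lemma~\ref{lem:mart} and \eqref{eq:key},
\[
\E_{\Q_t}\|\Xi_j\|=\E\big[\|\Xi_j\|M_{\Sigma_{\leq r_k}}\big]
=\E\big[\|\Xi_j\|M_E\big]\leq2^{\dim G}\,\E\|\Xi_j\|\leq2^{\dim G}\,\E\|\Xi\| .
\]
The last step is Jensen's inequality, since $\Xi_j$ is a conditional expectation of $\Xi$
under $\Pp$. It remains to sum over $j$.
\end{proof}

\section{Semiclassical limit}\label{s:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:gauss} and Proposition~\ref{prop:key}, the series $\sum_n\xi_nA[e_n]$
is Cauchy in $L^1(\Q_t;\W)$, and the norm of its sum is bounded independently of $t$.
Define $A_{\Sigma,t\sigma}$ by the right-hand side of \eqref{eq:field}, now under
$\Q_t$. Then
\begin{equation}\label{eq:rate}
\E_{\Q_t}\|\pi_{\mathsf{noise}}A_{\Sigma,t\sigma}\|_{\W}\leq C\sqrt t .
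\end{equation}

We check Definition~\ref{def:YM}. Let $F$ be determined below $r$, and take $r_k>r$. For
a box in $\{f<r\}$, the functions $m_{x,y}$ are supported in $\{f<r\}$. So the primitives
of the partial sums on that box are $\mathcal G_k$-measurable. As $\Q_t$ is absolutely
continuous with respect to $\Pp$ on $\mathcal G_k$, they have the same limit in
probability under both measures. Hence
\[
\E_{\Q_t}F(A_{\Sigma,t\sigma})=\E\big[F(\Afree)M_{\Sigma_{\leq r_k}}\big]
=\E\big[F(\Afree)M_{\Sigma_{\leq r}}\big],
\]
the second equality being Lemma~\ref{lem:mart}. This proves the first assertion.

The flat component of $A_{\Sigma,t\sigma}$ is $\sum_i\log(h_i)U_i$, with $h$ of law
$\nu_t$. By Theorem~\ref{thm:flat}, $\nu_t\to\nu$ and the map $h\mapsto(\log h_i)_i$ is
continuous $\nu$-almost everywhere. The flat component therefore converges in law to the
stated limit. The noise component tends to $0$ in probability by \eqref{eq:rate}, and
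Slutsky's lemma gives the second assertion.
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} holds for every norm, and the shape of $\W$ was used only for
the Gaussian series. The same construction, bound and limit are thus obtained in any
Banach space of forms in which the free series $\sum_n\xi_nA[e_n]$ converges in mean.
\end{remark}

\end{document}
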